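\documentclass[11pt,a4paper]{amsart}

\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm,twoside=false]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{k}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\de}{\coloneqq}
\renewcommand{\geq}{\geqslant}
\newcommand{\citestacks}[1]{\cite[\href{https://stacks.math.columbia.edu/tag/#1}{Tag #1}]{Stacks}}

\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\newtheorem{THMA}{Theorem}
\renewcommand{\theTHMA}{\Alph{THMA}}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}

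\begin{document}

\title{Saturated surfaces and affine boundary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C20; Secondary 14A20}

\begin{abstract}
Answering a question of A.~Bondal, Bodzenta, Pe{\l}ka and Wei{\ss}mann \cite{BPW}
showed that a saturated surface with a non-constant regular function is proper over
its affinisation. We give a short proof of this theorem. We compactify the surface
over an affine curve and then delete the affine components of the boundary one at a time.
The argument does not depend on the dimension of the affinisation, and it yields finite
generation of the ring of regular functions instead of relying on it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns surfaces which cannot be enlarged by finitely many points.
Here a \emph{surface} is a two-dimensional algebraic space which is normal, irreducible,
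separated and of finite type over an algebraically closed field $\kk$ of any characteristic.
An open embedding of surfaces with finite complement is called \emph{big},
and a surface $X$ is \emph{saturated} if the only big open embeddings $X\into X'$ are isomorphisms.

This notion goes back to Bodzenta and Bondal \cite{BB}, who worked with schemes and showed that
properness of the affinisation morphism $\alpha_X\colon X\to X^{\aff}\de\Spec H^0(X,\cO_X)$
forces $X$ to be saturated. Bondal asked if the converse is true for algebraic spaces.
The answer is the main theorem of Bodzenta, Pe{\l}ka and Wei{\ss}mann
\cite[Theorem A]{BPW}, of which we give a new proof.

\begin{THMA}[Theorem \ref{thm:main}]\label{thm:intro}
A surface $X$ with $\dim X^{\aff}>0$ is saturated if and only if $\alpha_X$ is proper.
\end{THMA}

The statement fails for $\dim X^{\aff}=0$, and it fails if saturation is defined
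using schemes only, see \cite[\S\S 6.1, 6.3]{BPW}.

The original proof \cite[\S 4]{BPW} starts from finite generation of $H^0(X,\cO_X)$.
It passes to a smooth surface using birational invariance of saturation, which in turn depends
on pushouts constructed from Galois covers and Keel--Mori quotients. It then treats two cases.
For $\dim X^{\aff}=2$ it uses the Hodge Index Theorem and Schr\"oer's numerical
criterion for properness of $\alpha_X$ \cite[Proposition 3.2]{Sch00}.
For $\dim X^{\aff}=1$ it uses the theory of nef and big divisors.

We replace all these steps by one observation (Lemma \ref{lem:delete}):
\emph{a space which is proper over an affine scheme keeps this property when we delete
an affine Cartier divisor.} To apply it, we use a non-constant function to compactify $X$
over an \emph{affine} curve. Now a boundary curve is either affine or proper.
If it is affine we delete it. Its neighbours then lose a point, so they become affine
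and can be deleted in turn. Whatever survives is a disjoint union of parts of fibres.
These are contractible, so if $X$ is saturated, nothing survives.

Apart from the standard facts listed in Section \ref{ssec:standard}, we cite only
Artin's contractibility criterion, which is used in \cite{BPW} as well.
Even this can be avoided, since the contractions we need
can be constructed from Lemma \ref{lem:delete}.

\smallskip

The tools themselves are classical. Varieties proper over affine schemes were studied by
Goodman and Landman \cite{GL}. Lemma \ref{lem:delete} is proved by the stabilisation of $H^1$ familiar
from the Nakai--Moishezon criterion \cite[proof of Theorem V.1.10]{Har}.
For schemes, it is an easy instance of the Zariski--Fujita semiampleness theorem
over a base ring, see \cite{Fuj,Sch01}. Schr\"oer's article \cite{Sch01} also relates
contractions in relative curves to open subsets which are proper over their affinisations.
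Our contribution is the deletion argument of Proposition \ref{prop:hull},
which reduces Theorem \ref{thm:intro} to this easy instance.
We do not revisit Theorems B and C of \cite{BPW}.

\subsection*{Structure of the paper}
In Section \ref{sec:lemmas} we prove two lemmas, one on deleting divisors and one on contracting them.
In Section \ref{sec:proof} we deduce Theorem \ref{thm:intro} and finite generation of $H^0(X,\cO_X)$.
Section \ref{sec:no-Artin} is optional. It removes Artin's criterion,
and with it all intersection theory, from the proof.

\subsection*{Notation}
A \emph{curve} is a one-dimensional integral separated algebraic space of finite type over $\kk$.
Following \cite{GL}, we call an algebraic space \emph{semi-affine} if it has a proper morphism to an affine
scheme of finite type over $\kk$. A connected reduced divisor $E$ on a surface $Z$ is \emph{contractible}
if there is a proper morphism of surfaces $\pi\colon Z\to Z'$ which maps $E$ to a point $z$
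and maps $Z\setminus E$ isomorphically onto $Z'\setminus\{z\}$.
Restricting $\pi$, we see that $E$ is then contractible on each of its open neighbourhoods.

\section{Deleting and contracting divisors}\label{sec:lemmas}

\subsection{Standard facts}\label{ssec:standard}
We use the following results on algebraic spaces.

\begin{enumerate}[label=(F\arabic*), itemsep=0.3em]
\item\label{F:coh} \emph{(Coherence)}
If $Y$ is proper over a noetherian ring $R$, then the cohomology groups of a coherent sheaf on $Y$
are finitely generated $R$-modules \cite[Theorem IV.4.1]{Knu}.

\item\label{F:Stein} \emph{(Stein factorisation)}
For such $Y$, the scheme $Y^{\aff}$ is finite over $R$, and $\alpha_Y$ is proper and surjective,
has connected fibres, and satisfies $(\alpha_Y)_*\cO_Y=\cO_{Y^{\aff}}$ \citestacks{0A1B}.
If $Y$ is normal and irreducible, so is $Y^{\aff}$.

\item\label{F:Nagata} \emph{(Nagata compactification)}
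A separated morphism of finite type between noetherian algebraic spaces is an open embedding
followed by a proper morphism \cite[Theorem 1.2.1]{CLO}.

\item\label{F:res} \emph{(Resolution)}
A singular point of a surface is resolved by finitely many normalised blowups of singular points
lying over it \cite{Lip}. This process commutes with \'etale base change,
so it applies to algebraic spaces.

\item\label{F:curves} \emph{(Curves)}
A curve is a scheme \citestacks{0ADD}, and it is either affine or proper \cite[Exercise IV.1.4]{Har}.
\end{enumerate}

\subsection{Affine divisors}

\begin{LEM}[Deleting an affine divisor]\label{lem:delete}
Let $Y$ be a semi-affine algebraic space, and let $C\subseteq Y$ be an effective Cartier divisor
which is an affine scheme. Then $Y\setminus C$ is semi-affine.
\end{LEM}

\begin{proof}
Say $Y$ is proper over the finitely generated $\kk$-algebra $R$.
Put $M_n\de H^1(Y,\cO_Y(nC))$. Since $C$ is affine, $H^1(C,\cO_C(nC))=0$,
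so restriction to $C$ gives exact sequences
\[
H^0(Y,\cO_Y(nC))\longrightarrow H^0(C,\cO_C(nC))\longrightarrow M_{n-1}\longrightarrow M_n\longrightarrow 0.
\]
The $R$-module $M_0$ is noetherian by \ref{F:coh}, so the kernels of the surjections $M_0\to M_n$ stabilise.
Hence for some $n\geq 1$ the map $M_{n-1}\to M_n$ is injective, and every section of $\cO_C(nC)$ lifts to $Y$.

As $C$ is affine, $\cO_C(nC)$ is generated by finitely many sections. Let $s_1,\dots,s_N$ be their lifts,
and let $s_0$ be the canonical section of $\cO_Y(nC)$, whose zero set is $C$.
These sections have no common zero, so they define an $R$-morphism $[s_0:\dots:s_N]\colon Y\to\bP^N_R$.
It is proper because $Y$ is proper over $R$, and $Y\setminus C$ is the preimage
of the chart $\{x_0\neq 0\}=\bA^N_R$.
\end{proof}

\subsection{Parts of fibres}
Artin's criterion \cite[Corollary 6.12]{Art} states that a proper connected reduced divisor
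in the smooth locus of a surface is contractible if its intersection matrix is negative definite.
(One contracts it on the smooth locus, normalises, and glues the rest of the surface back.
The result is separated, being the image of a separated space under a proper surjection \citestacks{05Z2}.)
We need the following well-known consequence.

\begin{LEM}[Contracting a part of a fibre]\label{lem:contract}
Let $g\colon Z\to B$ be a proper morphism with connected fibres from a surface onto a smooth affine curve.
Let $E$ be a connected union of some, but not all, irreducible components of a fibre $F$.
Assume that $Z$ is smooth along $E$. Then $E$ is contractible.
\end{LEM}

\begin{proof}
By Artin's criterion it suffices to show that $E$ is negative definite.
This is Zariski's lemma, whose proof we recall.
Write the divisor $F$ as $\sum_i G_i+F'$, where the $G_i$ are the components of $E$ taken with
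their multiplicities in $F$. Since $F\cdot G_i=0$, for all real numbers $x_i$ we have
\[
\Big(\sum_i x_iG_i\Big)^2=-\sum_{i<j}(x_i-x_j)^2\,G_i\cdot G_j-\sum_i x_i^2\,G_i\cdot F'.
\]
Both sums have non-negative terms. If the first one vanishes, then all $x_i$ are equal, as $E$ is connected.
If the second one vanishes too, then they are zero, as $F'$ meets $E$.
\end{proof}

\section{Properness over the affinisation}\label{sec:proof}

\begin{PROP}\label{prop:hull}
Let $X$ be a surface with a non-constant regular function. Then $X$ is an open subspace of a semi-affine
surface $Y$ such that every connected component of $Y\setminus X$ is a contractible divisor.
\end{PROP}

\begin{proof}
By \ref{F:Nagata}, a non-constant function $X\to\bA^1$ factors as an open embedding $X\into Z$
and a proper morphism $Z\to\bA^1$. We replace $Z$ by the normalisation of the closure of $X$,
resolve the singular points lying outside $X$ by \ref{F:res}, and blow up the isolated points of $Z\setminus X$.
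Now $Z$ is a surface, and $D\de Z\setminus X$ is a divisor, possibly empty, in its smooth locus.

By \ref{F:Stein}, $B\de Z^{\aff}$ is a smooth affine curve, and $g\de\alpha_Z\colon Z\to B$
is proper with connected fibres. The subset $g(X)\subseteq B$ is dense and constructible, hence open and affine.
Replacing $B$ by $g(X)$ and $Z$ by its preimage, we can assume that every fibre of $g$ meets $X$.

Consider the semi-affine surfaces obtained from $Z$ by deleting some irreducible components of $D$.
There are finitely many of them and $Z$ is one, so we can choose a minimal one, $Y$.
Let $C$ be a component of $D$ which has not been deleted.
The curve $C\cap Y$ is a Cartier divisor on $Y$. By Lemma \ref{lem:delete} and minimality of $Y$
it is not affine, so it is proper by \ref{F:curves}. In particular, $C\cap Y=C$.

Thus every connected component $E$ of $Y\setminus X$ is a proper divisor.
Since $B$ is affine, $E$ lies in a fibre of $g$. It is not the whole fibre, because the fibre meets $X$.
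By Lemma \ref{lem:contract}, $E$ is contractible on $Z$, hence on $Y$.
\end{proof}

\begin{THM}[Theorem \ref{thm:intro}]\label{thm:main}
A surface $X$ with $\dim X^{\aff}>0$ is saturated if and only if $\alpha_X$ is proper.
\end{THM}

\begin{proof}
Assume that $X$ is saturated. Since $\dim X^{\aff}>0$, there is a non-constant regular function on $X$.
Let $Y$ be as in Proposition \ref{prop:hull}. If $Y\setminus X$ had a connected component $E$,
then contracting $E$ on its open neighbourhood $X\cup E$ would give a surface consisting of $X$ and one more point.
Hence $X=Y$, and $\alpha_X$ is proper by \ref{F:Stein}.

For the converse we repeat the argument of \cite[Proposition 4.6]{BPW}.
Assume that $\alpha_X$ is proper, and let $j\colon X\into X'$ be a big open embedding.
Since $X'$ is normal, $X$ and $X'$ have the same regular functions, so $\alpha_X=\alpha_{X'}\circ j$.
As $\alpha_{X'}$ is separated, $j$ is proper. Its image is thus open and closed, so $j$ is an isomorphism.
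\end{proof}

We have not used finite generation of $H^0(X,\cO_X)$, a result which goes back to Zariski \cite{Zar},
see \cite[\S 6]{Sch00}. It follows from the same proposition.

\begin{COR}\label{cor:fg}
For every surface $X$, the $\kk$-algebra $H^0(X,\cO_X)$ is finitely generated.
\end{COR}

\begin{proof}
We can assume that $H^0(X,\cO_X)\neq\kk$. Let $Y$ be as in Proposition \ref{prop:hull}.
For a connected component $E$ of $Y\setminus X$, let $X\cup E\to X\cup\{z\}$ be its contraction.
A regular function on $X$ extends to $X\cup\{z\}$ by normality, hence to $X\cup E$.
Thus $H^0(X,\cO_X)=H^0(Y,\cO_Y)$, which is finitely generated by \ref{F:Stein}.
\end{proof}

\begin{EXM}[The two outcomes of deletion]
Let $Z\to\bA^1$ be the blowup of $\bA^1\times\bP^1$ at $(0,0)$, and let $H=\bA^1\times\{\infty\}$.
The fibre over $0$ consists of a curve $F_1$ meeting $H$ and the exceptional curve $F_2$.
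For $X=Z\setminus(H\cup F_1)$ we first delete $H$ and then $F_1\setminus H$, which has become affine,
so $Y=X\cong\bA^2$. For $X=Z\setminus(H\cup F_2)\cong\bA^2\setminus\{0\}$ we can only delete $H$,
and contracting $F_2$ restores the missing point.
\end{EXM}

\section{Contractions without Artin's criterion}\label{sec:no-Artin}

We now deduce Lemma \ref{lem:contract} from Lemma \ref{lem:delete}.
We first contract $E$ \'etale locally on the base, using a multisection as in
Bosch--L\"utkebohmert--Raynaud \cite[\S 6.7]{BLR}.
Then we glue the new point to $Z\setminus E$ by a standard construction, cf.\ \cite{Rydh}.

\begin{proof}[Second proof of Lemma \ref{lem:contract}]
Put $b=g(E)$, and let $F_1,\dots,F_r$ be the components of $F$ not contained in $E$.
All but finitely many closed points of $Z$ have a smooth affine neighbourhood, by normality and \citestacks{0ADD}.
Choose such a point $z_i\in F_i\setminus E$, and in its neighbourhood choose a curve $T_i\not\subseteq F$ through $z_i$.
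Then $z_i$ is isolated in its fibre of $T_i\to B$. By \'etale localisation of quasi-finite morphisms
\citestacks{02LK}, there are an \'etale neighbourhood $(\wt B,\tilde b)\to(B,b)$ and open subschemes
$\wt T_i\subseteq T_i\times_B\wt B$, finite over $\wt B$, such that $z_i$ is the only point of $\wt T_i$ over $\tilde b$.
We can assume that $\wt B$ is affine and connected, and that $\tilde b$ is its only point over $b$.

Consider the surface $\wt Z\de Z\times_B\wt B$, and identify its fibre over $\tilde b$ with $F$.
Each $\wt T_i$ is finite over $\wt B$, hence closed in $\wt Z$, and it lies in the smooth locus.
So $T\de\bigcup_i\wt T_i$ is an affine Cartier divisor with $T\cap F=\{z_1,\dots,z_r\}$.
By Lemma \ref{lem:delete}, the surface $W\de\wt Z\setminus T$ is semi-affine.

The fibres of $\alpha_W$ are proper and connected, and they lie in fibres of $W\to\wt B$.
The only proper curves in $F\setminus T$ are the components of $E$.
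Hence $E$ is a fibre of $\alpha_W$, say over $v$, and so is each closed point of $F\setminus(T\cup E)\neq\emptyset$.
In particular, $\alpha_W$ is generically finite, so it has finitely many fibres of positive dimension.
Let $V\subseteq W^{\aff}$ be an open neighbourhood of $v$ over which $E$ is the only such fibre,
and replace $W$ by the preimage of $V$. The morphism $W\setminus E\to V\setminus\{v\}$ is finite,
hence an isomorphism by \ref{F:Stein}. We obtain an \'etale morphism
\[
V\setminus\{v\}\cong W\setminus E\longrightarrow Z\setminus E.
\]

Choose an \'etale surjection $U\to Z\setminus E$ from an affine scheme, and put
$N\de U\sqcup V$ and $N^\circ\de N\setminus\{v\}$. The morphism $N^\circ\to Z\setminus E$ is \'etale and separated,
so $N^\circ\times_{Z\setminus E}N^\circ$ is a disjoint union of the diagonal and a scheme $P$.
Extending the diagonal over $v$ gives an \'etale equivalence relation $N\sqcup P\rightrightarrows N$.
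Its quotient $Z'$ is a normal algebraic space of finite type, which consists of the dense open subspace
$Z\setminus E$ and one more point $z$. The morphism $V\to Z'$ is \'etale, and $v$ is the only point over $z$.

The spaces $Z\setminus E$ and $W$ form an \'etale covering of $Z$.
The morphisms $Z\setminus E\into Z'$ and $W\to V\to Z'$ agree on $W\setminus E$,
and the complement of the diagonal in $W\times_ZW$ lies over $Z\setminus E$.
Therefore they descend to a surjection $\pi\colon Z\to Z'$ with $\pi(E)=z$.
The induced morphism $W\to Z\times_{Z'}V$ is \'etale and bijective on $\kk$-points, hence an isomorphism.
Thus $\pi$ becomes proper over the \'etale covering of $Z'$ by $Z\setminus E$ and $V$, so it is proper.
Finally, $Z'$ is separated by \citestacks{05Z2}, so $\pi$ is the required contraction.
\end{proof}

\end{document}
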